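\documentclass[12pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Discrete nonlinear H\"older--Brascamp--Lieb inequalities: an entropy approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
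\vspace{-0.7in}

\begin{abstract}
We give a short, self-contained proof of Johnsrude's H\"older--Brascamp--Lieb inequality for polynomial maps on cosets of $p\Z^n$. The method is to reveal a random lattice point one base-$p$ digit at a time, so that each polynomial acts linearly on the newest digit. The proof gives an explicit bound for the exceptional primes, and needs neither the scaling condition nor the submersion condition.
\end{abstract}

\section{Introduction}

Fix polynomial maps $P_j:\Z^n\to\Z^{n_j}$ with integer coefficients, $1\leq j\leq m$, and exponents $1\leq q_j\leq+\infty$. On which sets $\Lambda\subseteq\Z^n$ do we have
\begin{equation}\label{ineq:intro}
    \sum_{x\in\Lambda}\prod_{j=1}^m|f_j(P_j(x))|\leq\prod_{j=1}^m\|f_j\|_{\ell^{q_j}(\Z^{n_j})}
\end{equation}
for all $f_j\in\ell^{q_j}(\Z^{n_j})$?

For linear maps and $\Lambda=\Z^n$, the answer is governed by \emph{rank conditions}, like those of the Euclidean theory~\cite{BCCT08}. Bennett, Carbery, Christ and Tao~\cite{BCCT10} showed that these conditions characterize the validity of~\eqref{ineq:intro} up to a constant. Christ, Demmel, Knight, Scanlon and Yelick~\cite{CDKSY} showed that the constant may be taken to be $1$. For nonlinear maps, Johnsrude~\cite{J} recently proved~\eqref{ineq:intro} on $\Lambda=a+p\Z^n$ for all but finitely many primes $p$, under hypotheses on the derivative $d\bP(a)=(dP_j(a))_j$ alone.

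We give a new proof of his theorem, in a slightly stronger form. For a row vector $r$ with integer entries, put $w(r)=\max(1,\sum_i|r_i|)$. For a tuple $\bL=(L_j)_j$ of integer matrices, let $M(\bL)$ be the product of $w(r)$ over all rows $r$ of all the $L_j$.

\begin{theorem}[Main theorem]\label{thm:main}
    Let $P_j$ and $q_j$ be as above, and suppose that $a\in\Z^n$ satisfies
    \begin{equation}\label{ineq:rank_Z}
        \rank(V)\leq\sum_{j=1}^m\frac{\rank\big(dP_j(a)(V)\big)}{q_j}\qquad\text{for every subgroup }V\leq\Z^n.
    \end{equation}
    Put
    \begin{equation*}
        N_a=M(d\bP(a))^{m!\,n^m},\qquad\Delta_a=N_a!\,.
    \end{equation*}
    Then~\eqref{ineq:intro} holds on $\Lambda=a+p\Z^n$ for every prime $p>N_a$, and in particular for every prime $p\nmid\Delta_a$.
\end{theorem}

The integer $\Delta_a$ is an explicit function of $d\bP(a)$, independent of the exponents. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{J} (Theorem~1.1 there, restated as Theorem~9.1), including its algorithmic assertion. That theorem also assumes the scaling condition $n=\sum_jn_j/q_j$ and the submersion condition $\rank(dP_j(a))=n_j$. We use neither.

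\subsection{Discussion of the approach}

The proof in~\cite{J}, which is the only earlier one we know, passes through analysis on $\Q_p^n$. It constructs extremizers for the linear inequality over local fields, and then iterates a nonlinear Ball's inequality in the manner of~\cite{BBBCF}. The rank conditions are carried from $\Q$ to $\F_p$ by recursively defined certificates, modeled on the algorithm of~\cite{CDKSY}. From~\cite{J} we take the plan of reducing the rank conditions modulo $p$ and then linearizing at each $p$-adic scale. We carry out both steps differently, and we do not recover the results of~\cite{J} on local fields.

We work with Shannon entropy $H$. By the duality of Carlen and Cordero-Erausquin~\cite{CCE}, the bound~\eqref{ineq:intro} amounts to
\begin{equation*}
    H(X)\leq\sum_{j=1}^m\frac{H(P_j(X))}{q_j}
\end{equation*}
for random points $X$ of $\Lambda$. In~\cite[Section~10]{J} this is an application of the main theorem; here it comes first. Its advantage is that the chain rule splits $H(X)$ exactly into the contributions of the base-$p$ digits of $X$. Once the earlier digits are known, the next digit of $P_j(X)$ is an affine function over $\F_p$ of the next digit of $X$. So the linear inequality over $\F_p$ applies to each digit, and the results telescope. This is an exact, $p$-adic instance of the local entropy averages of Hochman and Shmerkin~\cite{HS}.

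To obtain the rank conditions over $\F_p$, we lift a subspace of $\F_p^n$ to the box $\{0,\ldots,p-1\}^n$ and test the linear inequality over $\Q$ on the lift. (Testing on boxes is also how one shows that the rank conditions are necessary~\cite{BCCT10}.) This gives the rank conditions up to an error $O(1/\log p)$, which integrality then removes.

Both steps rest on the linear inequality over a field, due to~\cite[Section~2.2]{CDKSY}. Brakensiek, Chen, Dhar and Zhang~\cite[Section~6]{BCDZ} gave a streamlined entropy version of its proof, by a double induction which varies the exponents until a critical subspace appears. We include a shorter proof, which keeps the exponents fixed and modifies the entropy function instead. The subspace on which we induct is one of extremal slope, an idea borrowed from Harder--Narasimhan filtrations~\cite{HN}. For related uses of submodularity, see~\cite{MT} on Shearer-type inequalities for set functions, and~\cite{Hirai} on Brascamp--Lieb polytopes.

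\subsection{Intermediate results}

All random variables below take finitely many values. Apart from linear algebra and Jensen's inequality, we use only the textbook properties of entropy listed in Section~\ref{sec:appendix}, and the fact that a polytope is the convex hull of its vertices.

\begin{definition}[Rank polytope]
    Let $\bL=(L_j)_{1\leq j\leq m}$, where $L_j$ is an $n_j\times n$ integer matrix. Given a field $\F$, regard $L_j$ as a map $\F^n\to\F^{n_j}$. We write $\cP_\F(\bL)$ for the convex set of all $\bc\in[0,1]^m$ such that
    \begin{equation}\label{ineq:rank}
        \dim W\leq\sum_{j=1}^mc_j\dim(L_jW)
    \end{equation}
    for every subspace $W\subseteq\F^n$.
\end{definition}

The three steps described above are the following.

\begin{theorem}[Linear inequality]\label{thm:linear}
    If $\bc\in\cP_\F(\bL)$, then every random variable $X$ in $\F^n$ satisfies $H(X)\leq\sum_jc_jH(L_jX)$.
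\end{theorem}

\begin{theorem}[Nonlinear inequality]\label{thm:nonlinear}
    If $p$ is prime and $\bc\in\cP_{\F_p}(d\bP(a))$, then every random variable $X$ in $a+p\Z^n$ satisfies $H(X)\leq\sum_jc_jH(P_j(X))$.
\end{theorem}

\begin{theorem}[Large primes are good]\label{thm:transfer}
    If $p>M(\bL)^{m!\,n^m}$ is prime, then $\cP_\Q(\bL)\subseteq\cP_{\F_p}(\bL)$.
\end{theorem}

\subsection{Overview of the remainder of the paper}
\begin{itemize}
    \item Section~\ref{sec:linear} derives Theorem~\ref{thm:linear} from a lemma on submodular functions.
    \item Section~\ref{sec:nonlinear} proves Theorem~\ref{thm:nonlinear} by expanding in digits.
    \item Section~\ref{sec:transfer} proves Theorem~\ref{thm:transfer} by counting.
    \item Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and comments on its hypotheses.
    \item Section~\ref{sec:appendix}, the Appendix, lists the properties (a)--(d) of entropy that we use.
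\end{itemize}

\section{Linear Brascamp--Lieb theory over an arbitrary field}\label{sec:linear}

In this section, we prove Theorem~\ref{thm:linear}. Call a real-valued function $h$ on the subspaces of a vector space \emph{submodular} if
\begin{equation*}
    h(U\cap U')+h(U+U')\leq h(U)+h(U')\qquad\text{for all subspaces }U,U'.
\end{equation*}
Codimension satisfies this with equality.

\begin{lemma}[Submodular Brascamp--Lieb]\label{lem:submodular}
    Let $L_1,\ldots,L_m$ be linear maps defined on a finite-dimensional vector space $V$, and let $c_1,\ldots,c_m\geq0$ satisfy~\eqref{ineq:rank} for every subspace $W\subseteq V$. Suppose $h\geq0$ is a submodular function on the subspaces of $V$ which takes finitely many values and has $h(V)=0$. Then
    \begin{equation*}
        h(\{0\})\leq\sum_{j=1}^mc_j\,h(\ker L_j).
    \end{equation*}
\end{lemma}

\begin{proof}
    We induct on $\dim V$; if $V=\{0\}$, both sides vanish. Otherwise, choose a subspace $W\subsetneq V$ minimizing the ratio $t=h(W)/\codim W\geq0$, and put
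    \begin{equation*}
        g(U)=h(U)-t\codim U,
    \end{equation*}
    all codimensions being taken in $V$. Then $g$ is submodular and takes finitely many values, and the choice of $W$ gives $g\geq0$ and $g(W)=0$. Write $K_j=\ker L_j$. The inductive hypothesis applies to $g$ on the subspaces of $W$, with the maps $L_j|_W$, and yields
    \begin{equation*}
        g(\{0\})\leq\sum_{j=1}^mc_j\,g(K_j\cap W)\leq\sum_{j=1}^mc_j\,g(K_j).
    \end{equation*}
    The second inequality holds because $g(K_j\cap W)\leq g(K_j)+g(W)-g(K_j+W)\leq g(K_j)$. Also, \eqref{ineq:rank} for $V$ itself gives
    \begin{equation*}
        t\codim\{0\}\leq\sum_{j=1}^mc_j\,t\codim K_j.
    \end{equation*}
    Adding the last two displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
    For a subspace $U\subseteq\F^n$, let $X_U$ be the image of $X$ in $\F^n/U$, and put $h(U)=H(X_U)$. Then $h\geq0$ and $h(\F^n)=0$. The value $h(U)$ depends only on how the cosets of $U$ partition the finite range of $X$, so $h$ takes finitely many values.

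    The variable $X_{U\cap U'}$ and the pair $(X_U,X_{U'})$ determine each other, and $X_{U+U'}$ is a function of each of $X_U$ and $X_{U'}$. So, by (b) and (d),
    \begin{equation*}
        h(U\cap U')-h(U')=H(X_U\mid X_{U'})\leq H(X_U\mid X_{U+U'})=h(U)-h(U+U').
    \end{equation*}
    Hence Lemma~\ref{lem:submodular} applies. It gives the result, since $h(\{0\})=H(X)$ and $h(\ker L_j)=H(L_jX)$.
\end{proof}

\section{Nonlinear Brascamp--Lieb: one digit at a time}\label{sec:nonlinear}

In this section, we reduce the nonlinear inequality to the linear one over $\F_p$. We write $L_j=dP_j(a)$, and $\widetilde L_j$ for its reduction modulo $p$.

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
    For $k\geq1$, let $X_k\in\{0,\ldots,p^k-1\}^n$ be the residue of $X$ modulo $p^k$, and let $Y_{j,k}$ be the residue of $P_j(X)$ modulo $p^k$. Since $P_j$ has integer coefficients, $Y_{j,k}$ is a function of $X_k$. Write
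    \begin{equation*}
        X_{k+1}=X_k+p^kD_k,
    \end{equation*}
    and identify the digit vector $D_k\in\{0,\ldots,p-1\}^n$ with an element of $\F_p^n$.

    In the expansion of $P_j(X_k+p^kD_k)$, the terms of degree at least two in $D_k$ are divisible by $p^{2k}$, hence by $p^{k+1}$. Moreover, $X_k\equiv a\pmod p$, so $dP_j(X_k)\equiv L_j\pmod p$. Therefore
    \begin{equation*}
        Y_{j,k+1}\equiv P_j(X_k)+p^kL_jD_k\pmod{p^{k+1}}.
    \end{equation*}
    In particular, $\widetilde L_jD_k$ is a function of the pair $(Y_{j,k+1},X_k)$. By (c), (d) and (b), in that order,
    \begin{equation*}
        H(\widetilde L_jD_k\mid X_k)\leq H(Y_{j,k+1}\mid X_k)\leq H(Y_{j,k+1}\mid Y_{j,k})=H(Y_{j,k+1})-H(Y_{j,k}).
    \end{equation*}
    Now apply Theorem~\ref{thm:linear} over $\F_p$ to the law of $D_k$ given each value of $X_k$, and average. We obtain
    \begin{equation*}
        H(X_{k+1})-H(X_k)=H(D_k\mid X_k)\leq\sum_{j=1}^mc_jH(\widetilde L_jD_k\mid X_k)\leq\sum_{j=1}^mc_j\big(H(Y_{j,k+1})-H(Y_{j,k})\big).
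    \end{equation*}
    Take $K$ so large that the finitely many values of $X$ are distinct modulo $p^K$, and sum over $1\leq k<K$. Since $X_1$ and the $Y_{j,1}$ are constant,
    \begin{equation*}
        H(X)=H(X_K)\leq\sum_{j=1}^mc_jH(Y_{j,K})\leq\sum_{j=1}^mc_jH(P_j(X)).\qedhere
    \end{equation*}
\end{proof}

\section{Transference of polytopes by counting}\label{sec:transfer}

In this section, we show that the rank conditions survive reduction modulo a large prime. As before, $\widetilde L_j$ is the reduction of $L_j$ modulo $p$.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
    The set $\cP_\Q(\bL)$ is defined by the constraints $0\leq c_j\leq1$ and~\eqref{ineq:rank}. All their coefficients and constant terms lie in $\{0,\ldots,n\}$, so only finitely many of them are distinct, and $\cP_\Q(\bL)$ is a polytope (possibly empty). Since $\cP_{\F_p}(\bL)$ is convex, it suffices to show that it contains each vertex $\bc$ of $\cP_\Q(\bL)$. At a vertex, $m$ linearly independent constraints hold with equality. By Cramer's rule, there is an integer $d$ with
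    \begin{equation}\label{eq:denominator}
        1\leq d\leq m!\,n^m,\qquad d\bc\in\Z^m.
    \end{equation}

    Fix a subspace $W\subseteq\F_p^n$, and let $E$ be the set of points of $\{0,\ldots,p-1\}^n$ whose reductions lie in $W$. Thus $\#E=p^{\dim W}$. For a row $r$ of $L_j$, the numbers $r\cdot x$ with $x\in E$ lie in an interval of length less than $w(r)p$, so at most $w(r)$ distinct ones belong to any residue class modulo $p$. Every point of $L_jE$ reduces into $\widetilde L_jW$, and so
    \begin{equation*}
        \#L_jE\leq M_j\,p^{\dim(\widetilde L_jW)},\qquad\text{where }M_j=\prod_{r\text{ a row of }L_j}w(r).
    \end{equation*}
    Apply Theorem~\ref{thm:linear} over $\Q$ to a uniformly random point of $E$. By (a), this gives
    \begin{equation*}
        \log\#E\leq\sum_{j=1}^mc_j\log\#L_jE.
    \end{equation*}
    Since $c_j\leq1$, $M_j\geq1$ and $\prod_jM_j=M(\bL)$, it follows that
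    \begin{equation*}
        \dim W-\sum_{j=1}^mc_j\dim(\widetilde L_jW)\leq\frac{\log M(\bL)}{\log p}<\frac1{m!\,n^m}\leq\frac1d.
    \end{equation*}
    By~\eqref{eq:denominator}, the left-hand side is an integer multiple of $1/d$. It is therefore at most $0$, and $\bc\in\cP_{\F_p}(\bL)$.
\end{proof}

\section{Nonlinear inequalities over the integers: the main theorem}\label{sec:main}

In this section, we pass from entropy back to functions. The computation is one direction of the duality in~\cite{CCE}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Put $c_j=1/q_j$. Taking $V=W\cap\Z^n$ in~\eqref{ineq:rank_Z}, for each subspace $W\subseteq\Q^n$, shows that $\bc\in\cP_\Q(d\bP(a))$. Let $p>N_a$ be prime; every prime not dividing $N_a!$ is of this kind. By Theorem~\ref{thm:transfer}, $\bc\in\cP_{\F_p}(d\bP(a))$.

    Write $F(x)=\prod_j|f_j(P_j(x))|$. It suffices to bound $S=\sum_{x\in\Omega}F(x)$ for each nonempty finite set $\Omega\subseteq a+p\Z^n$ on which $F>0$. Let $X$ take the value $x\in\Omega$ with probability $F(x)/S$, and put $Y_j=P_j(X)$. By the definition of entropy and Theorem~\ref{thm:nonlinear},
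    \begin{equation*}
        \log S=H(X)+\E\log F(X)\leq\sum_{j=1}^m\Big(c_jH(Y_j)+\E\log|f_j(Y_j)|\Big).
    \end{equation*}
    The $j$th summand is at most $\log\|f_j\|_{\ell^{q_j}}$. This is clear when $q_j=+\infty$. Otherwise, if $\mu_j$ is the probability mass function of $Y_j$, then by Jensen's inequality the summand is
    \begin{equation*}
        c_j\,\E\log\frac{|f_j(Y_j)|^{q_j}}{\mu_j(Y_j)}\leq c_j\log\sum_{y\in\Z^{n_j}}|f_j(y)|^{q_j}=\log\|f_j\|_{\ell^{q_j}}.
    \end{equation*}
    Thus $S\leq\prod_j\|f_j\|_{\ell^{q_j}}$, as required.
\end{proof}

\begin{remark}
    We have not tried to minimize $N_a$. The size of $p$ was used only to ensure that $\bc\in\cP_{\F_p}(d\bP(a))$. So~\eqref{ineq:intro} holds on $a+p\Z^n$ for any prime with this property, which involves only the finitely many subspaces of $\F_p^n$.
\end{remark}

\begin{example}[The role of the hypotheses]
    Take $n=m=n_1=q_1=1$ and $a=0$. Any $P$ with $P(0)=P(p)=0$ violates~\eqref{ineq:intro} on $p\Z$, as one sees from $f=1_{\{0\}}$.

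    The polynomial $P(x)=px-x^2$ is of this kind, and has $N_a=p$. So some primes must be excluded, and the condition $p>N_a$ cannot be relaxed to $p\geq N_a$.

    The integer-valued polynomial $P(x)=x-x\binom xp$ is also of this kind, and has $P'(0)=1$ for every $p$. So the assumption of integer coefficients, which is also made in~\cite[Theorem~9.1]{J}, is needed if $\Delta_a$ is to depend only on $d\bP(a)$.
\end{example}

\section{Appendix}\label{sec:appendix}

If $X$ takes finitely many values and has probability mass function $\mu$, its entropy is $H(X)=-\E\log\mu(X)$. The conditional entropy $H(X\mid Z)$ is the entropy of the law of $X$ given $Z=z$, averaged over $z$ according to the law of $Z$. The following properties may be found in~\cite[Chapter~2]{CT}.
\begin{enumerate}[label=(\alph*)]
    \item If $X$ takes values in a finite set $E$, then $0\leq H(X)\leq\log\#E$. The upper bound is attained when $X$ is uniform on $E$.
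    \item $H(X\mid Z)=H(X,Z)-H(Z)$. If $Z$ is a function of $X$, this equals $H(X)-H(Z)$.
    \item If $X'$ is a function of $(X,Z)$, then $H(X'\mid Z)\leq H(X\mid Z)$. In particular, applying a function to $X$ does not increase its entropy.
    \item If $Z'$ is a function of $Z$, then $H(X\mid Z)\leq H(X\mid Z')$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBBCF} J.~Bennett, N.~Bez, S.~Buschenhenke, M.~G.~Cowling and T.~C.~Flock, \emph{On the nonlinear Brascamp--Lieb inequality}, Duke Math. J. 169 (2020), 3291--3338.

\bibitem{BCCT08} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BCCT10} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, \emph{Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities}, Math. Res. Lett. 17 (2010), 647--666.

\bibitem{BCDZ} J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang, \emph{Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities}, arXiv:2510.13775 (2025).

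\bibitem{CCE} E.~A.~Carlen and D.~Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon and K.~Yelick, \emph{On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups}, arXiv:1510.04190 (2015).

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{HN} G.~Harder and M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975), 215--248.

\bibitem{Hirai} H.~Hirai, \emph{Horospherically convex optimization for fractional subspace packing and its applications}, arXiv:2608.13972 (2026).

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

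\bibitem{J} B.~Johnsrude, \emph{Discrete nonlinear H\"older--Brascamp--Lieb inequalities: a local approach}, arXiv:2607.21864 (2026).

\bibitem{MT} M.~Madiman and P.~Tetali, \emph{Information inequalities for joint distributions, with interpretations and applications}, IEEE Trans. Inform. Theory 56 (2010), 2699--2713.

\end{thebibliography}

\end{document}
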